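# Robust sub-Gaussian Fréchet means without a lower curvature bound, and the sharp regularity threshold in Wasserstein space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartl, Lugosi, Oliveira and Rico proved that a trimmed estimator of the Fréchet mean is robust and sub-Gaussian when curvature is bounded below and the hugging function is uniformly positive. We prove a stronger bound for the same estimator under a weaker hypothesis. It holds in every separable Hadamard space, and it is minimax optimal over this class up to the breakdown point. In Wasserstein space we replace the condition $\beta<1+\alpha$ on the transport potentials by $\beta<3\alpha-1+2\sqrt{\alpha^2+(1-\alpha)^2}$, and we show that this threshold cannot be raised.

## 1. Setting and previous results

Let $X$ be a random element of a complete separable metric space $(\mathcal X,d)$. Let $\mu$ be a Fréchet mean of $X$, that is, a minimizer of $b\mapsto\mathbb E d^2(X,b)$. Put
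$$V=\mathbb E d^2(X,\mu)<\infty,\qquad \ell_b(x)=d^2(x,b)-d^2(x,\mu).$$
An adversary inspects i.i.d. copies $X_1,\dots,X_n$ and replaces at most $\varepsilon n$ of them by arbitrary points, where $0\le\varepsilon<1/2$. For $\delta\in(0,1)$ set
$$\lambda=\log\frac2\delta,\quad \gamma=1-2\varepsilon,\quad u=\max\Big\{\lceil\lambda\rceil,\Big\lceil\frac n2\min\{\varepsilon,\tfrac12-\varepsilon\}\Big\rceil\Big\},\quad t=\lfloor\varepsilon n\rfloor+u .$$
As in [1], we assume $t<n/2$. Let $T(f)$ be the average of $f$ over the contaminated sample after removing the $t$ largest and $t$ smallest values. The estimator $\hat\mu$ of [1] minimizes
$$\Psi(b)=\sup_{a\in\mathcal X}T\big(d^2(b,\cdot)-d^2(a,\cdot)\big).$$
Throughout, $c$ and $C$ denote positive absolute constants, which we do not optimize.

**Curvature bounded below.** The hugging function $k_\mu^b$ of Le Gouic, Paris, Rigollet and Stromme [2] is defined by
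$$\ell_b(x)=k_\mu^b(x)\,d^2(b,\mu)-2\langle\log_\mu x,\log_\mu b\rangle. \tag{1}$$
The main theorem of [1] assumes curvature bounded below, a weak compactness property, and $k_\mu^b(x)\ge k>0$ for all $x,b$. It gives, with probability at least $1-\delta$,
$$d(\hat\mu,\mu)\le\frac{C}{k\gamma}\Big(\sqrt{\frac Vn}+\bar\nu_2\sqrt{\frac\lambda n}+\inf_{p\ge1}\bar\nu_p\,\varepsilon^{1-1/p}\Big), \tag{2}$$
where $\bar\nu_p=\sup_{b\ne\mu}\|\langle\log_\mu X,\log_\mu b\rangle\|_{L^p}/d(b,\mu)$. The lower curvature bound excludes branching spaces, such as trees, buildings and phylogenetic tree space.

**Curvature bounded above.** In Hadamard (complete CAT(0)) spaces, the empirical Fréchet mean has mean squared error $O(V/n)$ [4]. Schötz [5] and Boukhateb, Brunel and Stromme [6] extended this to CAT(1) balls of any radius below $\pi/2$. Median-of-means aggregation [7] then gives error of order $\sqrt{V(\lambda/n+\varepsilon)}$ for small $\varepsilon$. Here the *global* variance multiplies $\lambda$ and $\varepsilon$. The bounds of [8] require entropy conditions. To my knowledge, no bound of the form (2) was known in general Hadamard spaces.

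**Wasserstein space.** Let $\mathcal X=\mathcal P_2(H)$ with $H$ a separable Hilbert space. Call $X$ *$(\alpha,\beta)$-regular at $\mu$* if almost surely $X=(\nabla\varphi)_\#\mu$ for some $\alpha$-strongly convex, $\beta$-smooth $\varphi$. The dimension-free rates of [1, 2] require $\beta-\alpha<1$. Hundrieser, Eltzner and Huckemann [3, Proposition 3.10] gave counterexamples with $\beta-\alpha$ arbitrarily close to $2$. They asked whether the rates extend to $1\le\beta-\alpha<2$.

## 2. New results

Let $U$ be a separable Hadamard space, with distance written $|vw|$, all of whose points are within distance $1$ of some $o\in U$. A *concave family* is a family $(f_v)_{v\in U}$ of measurable functions on $\mathcal X$ such that:

- $v\mapsto f_v(x)$ is geodesically concave and $d(x,\mu)$-Lipschitz;
- $\mathbb E f_v(X)\le0$ for all $v$, and $\sigma^2:=\sup_v\operatorname{Var}f_v(X)<\infty$.

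The family is *linear* if $U$ is a closed convex subset of a Hilbert space with $o=0$, and $f_v=\langle g,v\rangle$ with $\|g(x)\|\le d(x,\mu)$ and $\mathbb Eg(X)=0$. In that case put $\nu_p=\sup_v\|f_v(X)\|_{L^p}$.

**Hypothesis (H).** There are a concave family and a measurable function $K$, with $k:=\mathbb EK(X)>0$ and $\omega^2:=\operatorname{Var}K(X)<\infty$, such that the following holds. For each $b$ in a dense subset of $\mathcal X$ there are $\rho\ge d(b,\mu)$ and $v\in U$ with
$$\ell_b(X)\ge K(X)\rho^2-2\rho f_v(X)\quad\text{almost surely.}$$

**Theorem 1.** Assume (H). Then $\mu$ is the unique Fréchet mean. Put $\tau=\sqrt{\lambda/n}+\sqrt{\varepsilon/\gamma}$ and suppose $\omega\tau\le ck$, which is automatic when $K$ is constant. Then with probability at least $1-\delta$, every minimizer $\hat\mu$ of $\Psi$ satisfies
$$d(\hat\mu,\mu)\le\frac Ck\Big(\frac1\gamma\sqrt{\frac Vn}+\sigma\sqrt{\frac\lambda n}+\sigma\sqrt{\frac\varepsilon\gamma}\Big). \tag{3}$$
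For a linear family, the last term may be replaced by $\inf_{p\ge1}\nu_p\varepsilon^{1-1/p}\gamma^{-1/p}$. If only $\Psi(\hat\mu)\le\inf\Psi+\zeta$, the bounds hold with $2\sqrt{\zeta/k}$ added.

No compactness is needed. Since $\Psi$ is continuous, for $\zeta>0$ the first admissible point of a fixed dense sequence is a measurable estimator.

**Theorem 2.** Hypothesis (H) holds in each of the following cases.

(a) $\mathcal X$ is a Hadamard space. Here $K\equiv1$ and $\sigma^2=\sup_v\operatorname{Var}\langle\log_\mu X,v\rangle$, the supremum being over the unit ball of the tangent cone at $\mu$.

(b) $\mathcal X$ is a CAT(1) space lying within distance $R<\pi/2$ of one of its points. Here $k\ge\frac4{\pi^2}\cos R$, $\omega\le1/\cos R$, and $\sigma$ is as in (a).

(c) $\mathcal X$ is geodesic with curvature bounded below, and almost surely $\inf_bk_\mu^b(X)\ge K(X)$, where $K(X)$ is square integrable with positive mean. Here the family is linear and $\nu_p\le\bar\nu_p$.

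Case (c) with constant $K$ contains (2), up to the absolute constant, and improves its dependence on $\gamma$.

To illustrate (a), take a product of $m$ trees, with independent coordinates of Fréchet variance $1$. Then $V=m$ and $\sigma\le1$. For small $\varepsilon$, the error bound improves from $\sqrt{m\lambda/n}+\sqrt{m\varepsilon}$ to $\sqrt{(m+\lambda)/n}+\sqrt\varepsilon$.

For the Wasserstein result, let $0<\alpha<1<\beta$ and define
$$a=1-\alpha,\qquad\theta=\tfrac12(\beta-\alpha-1)_+,\qquad\Delta=\alpha^2-2a\theta-\theta^2 .$$
Then $\Delta$ has the sign of $\beta_*(\alpha)-\beta$, where
$$\beta_*(\alpha)=3\alpha-1+2\sqrt{\alpha^2+(1-\alpha)^2}.$$

**Theorem 3.**

(i) Let $\beta<\beta_*(\alpha)$, and let $X$ be $(\alpha,\beta)$-regular at a Fréchet mean $\mu$. Then (H) holds with a linear family and $K\equiv\Delta/40$. Here $\sigma^2$ is the norm of the covariance operator of $\nabla\varphi-\mathrm{id}\in L^2(\mu;H)$. Moreover, any empirical Fréchet mean $\bar\mu_n$ of the clean sample satisfies
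$$\mathbb EW_2^2(\bar\mu_n,\mu)\le\frac{1600\,V}{\Delta^2n}.$$

(ii) Let $\beta>\beta_*(\alpha)$. In some finite dimension, there is a finitely supported law that is $(\alpha,\beta)$-regular at a Fréchet mean $\mu$ and has a second Fréchet mean. Furthermore, there is $r_0>0$ such that for every large $n$, some law with the same support has the unique Fréchet mean $\mu$ and satisfies $\mathbb P(W_2(\bar\mu_n,\mu)\ge r_0)\ge1/4$.

As $\alpha$ goes from $0$ to $1$, the gap $\beta_*(\alpha)-\alpha$ increases from $1$ to $3$. This answers the question of [3] for all pairs off the critical curve. Part (ii) concerns uniqueness and the empirical mean. It is not a lower bound for estimators that are given $\alpha$ and $\beta$.

**Theorem 4.** Let $\mathcal X=\ell^2$, $0<\sigma^2\le V$ and $\delta\le1/20$. For every estimator there are a contamination strategy and a law with covariance $\Sigma$, where $\operatorname{tr}\Sigma\le V$ and $\|\Sigma\|\le\sigma^2$, such that with probability greater than $\delta$ the error is at least $c$ times the parenthesis in (3).

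## 3. Concentration without uniform convergence

The proof in [1] bounds $\sup_v|(P_n-P)f_v|$, where $P$ and $P_n$ are the true and empirical laws. In Hadamard spaces this quantity has no dimension-free rate.

For an example, take the incidence graph of the points and nonempty subsets of $\{1,\dots,N\}$, with edges of length $\pi/2$. Its Euclidean cone is CAT(0). Let $X$ be uniform on the $N\ge2$ unit vectors corresponding to points, so that $\mu$ is the apex. The direction of a subset $A$ gives $f_A(x)=-\mathbf 1\{x\notin A\}$. Hence the supremum is at least $1-n/N$.

We use the following inequality instead. The first half of its proof is the standard regret bound for "follow the regularized leader". The idea of deriving tail bounds from regret bounds is taken from Rakhlin and Sridharan [9]. Summing over all subsamples makes the inequality insensitive to very negative terms, as trimming requires.

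**Lemma 5.** Let $h_v(x)$ be measurable in $x$, and concave and $\Lambda(x)$-Lipschitz in $v\in U$. Put $A=\sup_v\mathbb Ee^{h_v(X)}$. For every $\eta>0$,
$$\mathbb E\sup_{v\in U}\prod_{i=1}^n\Big(1+e^{h_v(X_i)-\Lambda(X_i)^2/(2\eta)}\Big)\le e^\eta(1+A)^n .$$

*Proof.* Let $H_j(v)=\sum_{i\le j}h_v(X_i)-\eta|ov|^2$. If $z$ is the midpoint of $v$ and $w$, the CAT(0) inequality gives
$$H_j(z)\ge\tfrac12H_j(v)+\tfrac12H_j(w)+\tfrac\eta4|vw|^2 .$$
So maximizing sequences are Cauchy, and $H_j$ has a unique maximizer $v_j$. It is a measurable function of $X_1,\dots,X_j$, being a limit of near-maximizers from a countable dense set. The same inequality gives $H_j(v)\le H_j(v_j)-\frac\eta2|vv_j|^2$. Since $\Lambda s-\eta s^2/2\le\Lambda^2/(2\eta)$ for all $s$,
$$\max H_j\le\max H_{j-1}+h_{v_{j-1}}(X_j)+\Lambda(X_j)^2/(2\eta).$$
Sum over $j\le m$, using $\max H_0=0$ and $|ov|\le1$. Successive conditioning gives
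$$\mathbb E\sup_v\prod_{j\le m}e^{h_v(X_j)-\Lambda(X_j)^2/(2\eta)}\le e^\eta\,\mathbb E\prod_{j\le m}e^{h_{v_{j-1}}(X_j)}\le e^\eta A^m .$$
The same bound holds for any fixed set of $m$ indices. Expand the product in the lemma as a sum over subsets of $\{1,\dots,n\}$, and bound the supremum of the sum by the sum of the suprema. ∎

**Proposition 6.** Let $f_v(x)$ be concave and $L(x)$-Lipschitz in $v\in U$, with $\mathbb Ef_v(X)\le0$ and $\operatorname{Var}f_v(X)\le\sigma^2$. Put
$$M_0=\frac{\sqrt{n\,\mathbb EL(X)^2}}{u}+\sigma\sqrt{\frac nu},\qquad M=3e^7M_0 .$$
With probability at least $1-3e^{-3u}$, for all $v\in U$ and all $J\subset\{1,\dots,n\}$,
$$\#\{i:f_v(X_i)>M\}\le u/2, \tag{4}$$
$$\sum_{i\in J}\min\{f_v(X_i),M\}\le M\,(22u+2|J^c|). \tag{5}$$

*Proof.* If $\sigma=0$, then by separability almost surely $f_v(X_i)\le0$ for all $v$ and $i$. So assume $\sigma>0$.

*Proof of (4).* In the spirit of Catoni [10], let $\psi(y)=y$ for $y\le0$ and $\psi(y)=2\log(1+y/2)$ for $y\ge0$. This function is increasing, concave and $1$-Lipschitz, and
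$$y_+^2/4\le e^{\psi(y)}\le2+y_+^2/2 .$$
Put $s(x)=(\sigma^2+L(x)^2/u)^{1/2}$ and $h_v=\psi(f_v/s)+2\log(s/M_0)$. Then $h_v$ is concave and $\sqrt u$-Lipschitz in $v$. Since $\mathbb Ef_v\le0$, we have $\mathbb E(f_v)_+^2\le\sigma^2$, so
$$\mathbb Ee^{h_v(X)}\le\big(2\mathbb Es(X)^2+\sigma^2/2\big)/M_0^2\le3u/n .$$
Lemma 5 with $\eta=u$, together with $4\sqrt e<7$, gives
$$\mathbb E\sup_v\prod_i\Big(1+\frac{f_v(X_i)_+^2}{7M_0^2}\Big)\le e^{4u}.$$
With probability at least $1-e^{-3u}$, the supremum is at most $e^{7u}$. Each index counted in (4) contributes a factor of at least $e^{14}$. This proves (4).

*Proof of (5).* Now take $h_v=\min\{f_v/M,1\}$, $\Lambda=L/M$, $\eta=u$, and put $w_i=L(X_i)^2/(2uM^2)$. From $f_v\le f_v-\mathbb Ef_v$ and $e^{\min\{y,1\}}\le1+y+y^2$ we get $A\le1+u/n$. Let $\chi(y)=\log\frac{1+e^y}2$. Divide Lemma 5 by $2^n$ and apply Markov's inequality. With probability at least $1-e^{-3u}$,
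$$\sup_v\sum_i\chi\big(h_v(X_i)-w_i\big)\le5u .$$
We have $\chi(y)\ge\max\{y/2,-1\}$. Hence $2\chi(h-w)\ge h-\min\{w,3\}$ whenever $h\le1$ and $w\ge0$. Using this on $J$, and $\chi\ge-1$ on $J^c$, we obtain
$$\sum_{i\in J}h_v(X_i)\le10u+2|J^c|+\sum_i\min\{w_i,3\}.$$
Finally, $n\mathbb Ew_1\le u/2$, and $e^y\le1+2y$ on $[0,1]$. Thus $\mathbb E\exp(\frac13\sum_i\min\{w_i,3\})\le e^u$. So the last sum is at most $12u$ with probability at least $1-e^{-3u}$. ∎

## 4. Proof of Theorem 1

Taking expectations in (H) gives $\mathbb E\ell_b(X)\ge k\,d^2(b,\mu)$ on a dense set, hence everywhere. So $\mu$ is unique.

The definition of $u$ gives $\varepsilon\gamma n/2\le u\le3\lambda+\varepsilon n/2$. Consequently
$$t/u\le3/\gamma,\qquad t/\sqrt{nu}\le3\tau. \tag{6}$$

**The general case.** Apply Proposition 6 to the concave family, with $L=d(\cdot,\mu)$. Apply it also to the single function $k-K$, with $L=0$ and level $M'=3e^7\omega\sqrt{n/u}$. The total failure probability is at most $6e^{-3u}\le e^{-u}\le\delta/2$. Almost surely, (H) holds at every $X_i$ for all $b$ in a countable dense set. Fix such a $b$, with its $\rho$ and $v$.

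Discard the contaminated indices, those with $f_v(X_i)>M$, and those with $k-K(X_i)>M'$. By (4), at most $t$ indices are discarded. Let $J$ consist of the $n-2t$ remaining indices with the smallest values of $\ell_b$. The $j$-th smallest remaining value is at most the $(j+t)$-th smallest value in the contaminated sample. Therefore
$$T(\ell_b)\ge\operatorname{avg}_J\ell_b\ge\rho^2\operatorname{avg}_JK-2\rho\operatorname{avg}_Jf_v .$$
Since $f_v\le M$ on $J$ and $|J^c|=2t$, (5) gives
$$\operatorname{avg}_Jf_v\le M\min\Big\{1,\frac{26t}{n-2t}\Big\}\le\frac{28Mt}n=:\mathcal E .$$
In the same way $\operatorname{avg}_JK\ge k-28M't/n$. This is at least $k/2$, by (6) and $\omega\tau\le ck$. Thus
$$T(\ell_b)\ge\frac k2\rho^2-2\rho\mathcal E\ge\frac k4d^2(b,\mu)-\frac{4\mathcal E^2}k .$$
By continuity, the outer inequality holds for every $b\in\mathcal X$.

We conclude as in [1]. Since $T(-f)=-T(f)$, we have $\Psi(\mu)\le4\mathcal E^2/k$. Also $\Psi(b)\ge T(\ell_b)$. So $\Psi(\hat\mu)\le\inf\Psi+\zeta$ implies
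$$d(\hat\mu,\mu)\le6\mathcal E/k+2\sqrt{\zeta/k}. \tag{7}$$
Since $\mathcal E\le C\big(\frac tu\sqrt{V/n}+\sigma t/\sqrt{nu}\big)$, (6) yields (3).

**The linear case.** If $\lambda>\varepsilon n$, then $t\le2u$ and $u\le4\lambda$. So $t/\sqrt{nu}\le4\sqrt{\lambda/n}$, and no contamination term is needed.

Otherwise $t\le5\varepsilon n$, and we use the standard truncation argument of [11, 12]. We may assume $V>0$. Fix $p$ attaining the infimum up to a factor $2$, and put
$$M_p=6e^8\big(\sqrt{nV}/u+\nu_p(n/u)^{1/p}\big).$$
For $1$-Lipschitz $\phi$ with $\phi(0)=0$, symmetrization and contraction give
$$\mathbb E\sup_v\sum_i\big(\phi(f_v(X_i))-\mathbb E\phi(f_v(X))\big)\le2\sqrt{nV}. \tag{8}$$

Let $Z=\sup_v\sum_i\min\{1,(2f_v(X_i)/M_p-1)_+\}$. By (8) and Markov's inequality,
$$\mathbb EZ\le n(2\nu_p/M_p)^p+4\sqrt{nV}/M_p\le e^{-8}u .$$
The variable $Z$ is self-bounding, so $\log\mathbb Ee^{8Z}\le(e^8-1)\mathbb EZ\le u$ by [13, Theorem 6.12]. Hence (4) holds at level $M_p$, except with probability $e^{-3u}\le\delta/4$.

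Next let $\phi$ be truncation to $[-M_p,M_p]$. Since $f_v$ is centered, $|\mathbb E\phi(f_v(X))|\le\nu_p^p/M_p^{p-1}\le M_pu/n$. By (8) and Bousquet's inequality [13, Theorem 12.5], except with probability $e^{-2\lambda}\le\delta/4$,
$$\sup_v\sum_i\phi(f_v(X_i))\le C\big(uM_p+\sigma\sqrt{n\lambda}\big).$$

Define $J$ as before, with $M_p$ in place of $M$. Then $\sum_Jf_v\le\sum_i\phi(f_v(X_i))+2tM_p$, and also $\operatorname{avg}_Jf_v\le M_p$. Use the first bound if $t\le n/4$ and the second otherwise. This gives
$$\operatorname{avg}_Jf_v\le C\Big(\frac{M_pt}n+\sigma\sqrt{\frac\lambda n}\Big)\le C\Big(\frac1\gamma\sqrt{\frac Vn}+\sigma\sqrt{\frac\lambda n}+\nu_p\varepsilon^{1-1/p}\gamma^{-1/p}\Big).$$
The proof of (7) applies with this value of $\mathcal E$. ∎

## 5. Proof of Theorem 2

**(a) and (b).** The completed tangent cone at $\mu$ is a Hadamard space [14, II.3.19]. It is separable because $\log_\mu$ is continuous. Let $U$ be its closed unit ball, and put $f_v(x)=\langle\log_\mu x,v\rangle$.

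The function $v\mapsto-f_v(x)$ is $d(x,\mu)$ times the Busemann function of the ray through $\log_\mu x$. It is therefore convex and $d(x,\mu)$-Lipschitz. The first variation formula [14, II.3.6], dominated convergence and the minimality of $\mu$ give $\mathbb Ef_v(X)\le0$ for directions $v$ of geodesics. By homogeneity and density this holds on all of $U$. So $(f_v)$ is a concave family.

Fix $b\ne\mu$. Let $s=d(b,\mu)$, let $\xi$ be the unit direction of $b$, and let $r=d(x,\mu)$. In case (a), angle comparison gives $\ell_b(x)\ge s^2-2sf_\xi(x)$, which is (H).

In case (b), all distances are less than $\pi$. Spherical angle comparison gives
$$\cos d(x,b)\le\cos r\cos s+\sin r\sin s\cos\angle_\mu(x,b).$$
This also holds when the triangle has perimeter at least $2\pi$, since then $\cos d(x,b)\le\cos(r+s)$; compare [6]. Multiplying by $r/\sin r$,
$$\frac r{\sin r}\cos d(x,b)\le r\cot r\,\cos s+f_\xi(x)\sin s. \tag{9}$$
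The function $\arccos^2$ is convex, with derivative $-2r/\sin r$ at $\cos r$. Hence
$$\ell_b(x)\ge\frac{2r}{\sin r}\big(\cos r-\cos d(x,b)\big)\ge4r\cot r\,\sin^2(s/2)-2f_\xi(x)\sin s .$$
This is the inequality in (H), with $\rho=\pi\sin(s/2)\ge s$, $v=(\sin s/\rho)\xi$ and $K=\frac4{\pi^2}r\cot r$.

Take $b$ to be the center of the ball and integrate (9). This gives $\mathbb E[r\cot r]\ge\cos R$, which is also immediate if the center is $\mu$. Finally, $|K|\le\frac4{\pi^2}\cdot\frac{2R}{\sin2R}\le1/\cos R$.

For (c), and again for Theorem 3, we need a separation lemma.

**Lemma 7.** Let $g$ map a set $\mathcal S$ into a Hilbert space, let $\ell:\mathcal S\to\mathbb R$, and let $\Phi$ be a continuous convex function on the Hilbert space. Suppose that $\operatorname{avg}_i\ell(x_i)\ge-\Phi(\operatorname{avg}_ig(x_i))$ for every finite list $(x_i)$ in $\mathcal S$. Then there are a number $c_0$ and a vector $w$ such that
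$$\ell(x)\ge c_0-\langle g(x),w\rangle\ \text{ on }\mathcal S,\qquad c_0-\langle y,w\rangle\ge-\Phi(y)\ \text{ for all }y.$$

*Proof.* Lists may contain repetitions, so the convex hull of the points $(g(x),\ell(x))$ is disjoint from the open convex set $\{(y,s):s<-\Phi(y)\}$. A closed hyperplane separates the two sets. It is not vertical, because the open set projects onto the whole Hilbert space. ∎

**(c).** We use [2, Theorem 2.4], as restated in [1]. On a set $\mathcal S$ of full measure, $\log_\mu$ takes values in a Hilbert space contained in the tangent cone, and its Pettis integral is $0$. Each $\langle\cdot,\log_\mu b\rangle$ commutes with averages of these values, and $\mathbb E\langle\log_\mu X,\log_\mu b\rangle=0$.

For $b\ne\mu$, apply Lemma 7 with $g=\log_\mu$, $\Phi=\|\cdot\|$ and $\ell=-\langle\log_\mu\cdot,\log_\mu b\rangle/d(b,\mu)$. Its hypothesis is the Cauchy–Schwarz inequality in the cone. We get $c_0\ge0$ and a vector $w_b$ of norm at most $1$, so that
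$$\langle\log_\mu x,\log_\mu b\rangle\le d(b,\mu)\langle\log_\mu x,w_b\rangle\quad\text{on }\mathcal S .$$
Both sides have mean zero, so they agree almost surely.

Let $U$ be the closed convex hull of $0$ and the $w_b$, with $b$ in a countable dense set. Let $g$ now be the projection of $\log_\mu$ onto the closed span of $U$. This defines a linear family, and (1) gives (H). Convexity and Fatou's lemma give $\nu_p\le\bar\nu_p$. ∎

## 6. Proof of Theorem 3

Every convex $L$-smooth function $\phi$ satisfies
$$\phi(z')\ge\phi(z)+\langle\nabla\phi(z),z'-z\rangle+\frac1{2L}|\nabla\phi(z')-\nabla\phi(z)|^2. \tag{10}$$
Conversely, values and gradients on a finite subset of Euclidean space that satisfy (10) for all pairs extend to such a function [15].

### Part (i)

Let $\mathcal S$ be a Borel set of full measure consisting of measures $x=(\nabla\varphi_x)_\#\mu$ with $\varphi_x$ $\alpha$-strongly convex and $\beta$-smooth. Put $g_x=\nabla\varphi_x-\mathrm{id}\in L^2(\mu;H)$, so that $\|g_x\|=W_2(x,\mu)$. The optimal plan from $\mu$ to $x$ is unique, so $x\mapsto g_x$ is continuous by stability of optimal plans.

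For $b=(\mathrm{id}+\mathbb Eg_X)_\#\mu$ we have $\mathbb EW_2^2(X,b)\le V-\|\mathbb Eg_X\|^2$. Hence $\mathbb Eg_X=0$.

Hugging bounds $\ell_b(x)$ for one $x$ at a time. We gain by coupling several measures at once. Fix $b\in\mathcal P_2(H)$ and $x_1,\dots,x_m\in\mathcal S$, and write $g_i=g_{x_i}$ and $\bar g=\operatorname{avg}_ig_i$. By gluing, choose $Y\sim b$ and $Z_i\sim\mu$ so that each pair $(Y,Z_i+g_i(Z_i))$ is an optimal coupling. Norms and inner products of random vectors below are those of $L^2$. Put
$$\bar Z=\operatorname{avg}_iZ_i,\quad e_i=Z_i-\bar Z,\quad y=Y-\bar Z,\quad S=\operatorname{avg}_i\|e_i\|^2,\quad\Gamma=\operatorname{avg}_ig_i(Z_i).$$
Then $R^2:=\|y\|^2+S=\operatorname{avg}_i\|Y-Z_i\|^2\ge W_2^2(b,\mu)$, and
$$\bar\ell:=\operatorname{avg}_i\ell_b(x_i)=\|y\|^2+S-2\langle y,\Gamma\rangle+2\operatorname{avg}_i\langle e_i,g_i(Z_i)\rangle .$$

The function $\phi_i=\varphi_{x_i}-\frac\alpha2|\cdot|^2$ is convex and $L$-smooth with $L=1+2\theta$. Its gradient is $g_i+a\,\mathrm{id}$. Note that $\Delta>0$ forces $\theta<1$. Put
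$$D_{ij}=\nabla\phi_i(Z_i)-\nabla\phi_i(Z_j),\qquad N=\operatorname{avg}_{i,j}\|D_{ij}\|^2,\qquad B=\operatorname{avg}_{i,j}\langle D_{ij},e_i-e_j\rangle .$$
Apply (10) to $\phi_i$ at $(z,z')=(Z_i,Z_j)$, use $\mathbb E\phi_i(Z_i)=\mathbb E\phi_i(Z_j)$, and average. This gives
$$\operatorname{avg}_i\langle e_i,g_i(Z_i)\rangle+aS\ge N/(2L).$$
Adding (10) to its version with $z,z'$ exchanged gives $B\ge N/L$. So $N/L=N-2\theta N/L\ge N-2\theta B$, and
$$\bar\ell\ge\|y\|^2-2\langle y,\Gamma\rangle+N-2\theta B+(1-2a)S. \tag{11}$$

We now complete the square. Let
$$E=\operatorname{avg}_{i,j}\|D_{ij}-(y+\theta e_i-ae_j)\|^2 .$$
Put $y_j=y+(\theta-a)e_j$, so that $y+\theta e_i-ae_j=\theta(e_i-e_j)+y_j$. Since $\operatorname{avg}_iD_{ij}=\Gamma-\bar g(Z_j)-ae_j$, expansion gives
$$E=N-2\theta B+\|y\|^2-2\langle y,\Gamma\rangle+(\theta^2+2a\theta-a^2)S+2\operatorname{avg}_j\langle\bar g(Z_j),y_j\rangle .$$
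Moreover $\|\bar g(Z_j)\|=\|\bar g\|$, and $\operatorname{avg}_j\|y_j\|^2\le R^2$ because $|\theta-a|\le1$. Substituting in (11),
$$\bar\ell\ge E+\Delta S-2\|\bar g\|R .$$

Smoothness gives $N\le2L^2S\le18S$. The triangle inequality gives $\|y\|\le\sqrt E+\sqrt N$. Hence $\|y\|^2\le19(E+S)$ and $R^2\le20(E+S)$. With $k=\Delta/40$, and using $\Delta\le1$,
$$\bar\ell\ge2kR^2-2\|\bar g\|R\ge kW_2^2(b,\mu)-\|\bar g\|^2/k. \tag{12}$$

For the list $X_1,\dots,X_n$ and $b=\bar\mu_n$, we have $\bar\ell\le0$ and $\mathbb E\|\bar g\|^2=V/n$. This proves the bound on $\bar\mu_n$.

For fixed $b\ne\mu$, (12) lets us apply Lemma 7 with $\Phi=\|\cdot\|^2/k-kW_2^2(b,\mu)$. Evaluating its second conclusion at $kw/2$ gives $c_0\ge kW_2^2(b,\mu)+k\|w\|^2/4$. So (H) holds with $U$ the unit ball of $L^2(\mu;H)$, $\rho=\max\{W_2(b,\mu),\|w\|/2\}$ and $v=w/(2\rho)$. ∎

### Part (ii)

Put $a'=\beta-1$ and $p=\theta-a=(a'-a-1)/2$. Then $1+p>0$, and
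$$2aa'+(a'-a)p-p^2-(1+p)=-\Delta>0 .$$
So we can choose $q>0$ with
$$1+p<q^2<2aa'+(a'-a)p-p^2. \tag{13}$$

**Step 1: linear maps.** Let $e_1,\dots,e_m,e',e''$ now denote an orthonormal basis of $\mathbb R^{m+2}$. For $i<m$ put
$$B_i=p\,e_ie_i^\top+q(e_ie'^\top+e'e_i^\top),\qquad A_i=B_i-\frac1{m-1}\sum_{j<m}B_j ,$$
and put $A_m=0$. The $A_i$ are symmetric, sum to zero and annihilate $e''$. Also $\|A_i-B_i\|=O(m^{-1/2})$ for $i<m$. For $s\in[0,1]$ let $T_i^s=I+sA_i$, and define
$$Q_i(z)=\langle A_iz+az,\;a'z-A_iz\rangle,\qquad \Theta_s(z_1,\dots,z_m)=\operatorname{avg}_i\langle z_i,T_i^sz_i\rangle-\big|\operatorname{avg}_iT_i^sz_i\big|^2 .$$
The form $\Theta_s$ is unchanged when all $z_i$ are translated by the same vector.

Let $m\to\infty$. Uniformly in $i$ and $j\ne l$, the number $Q_i(e_j-e_l)$ is within $o(1)$ of either $2aa'$ or $2aa'+(a'-a)p-p^2-q^2$. Also $\Theta_1(e_1,\dots,e_m)\to1+p-q^2$. By (13), we can fix $m$ so that all $Q_i(e_j-e_l)$ are positive and $\Theta_1(e_1,\dots,e_m)<0$.

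**Step 2: a support on which the maps are regular.** Put $v_j=e_j+he''$. For $j\ne l$ and real $x,x'$,
$$Q_i(xv_j-x'v_l)=Q_i(xe_j-x'e_l)+aa'h^2(x-x')^2 .$$
The first term is a quadratic form in $(x,x')$ that is positive at $(1,1)$. So we can fix $h$ large enough that all these finitely many sums are positive definite.

Let $\mu$ be uniform on
$$\Omega=\{0\}\cup\{(r/N)v_j:1\le r\le N,\ 1\le j\le m\},$$
with $N$ to be chosen. Then $Q_i(z-z')\ge0$ for all $z,z'\in\Omega$. This is exactly (10) on $\Omega$ for $\phi(z)=\frac12\langle z,(A_i+aI)z\rangle$ and $L=a+a'=\beta-\alpha$. By the extension theorem, $T_i^1$ agrees on $\Omega$ with the gradient of an $\alpha$-strongly convex, $\beta$-smooth function. Taking convex combinations with $|z|^2/2$, the same holds for every $T_i^s$.

Hence the law $P_s$ that gives mass $1/m$ to each $(T_i^s)_\#\mu$ is $(\alpha,\beta)$-regular at $\mu$.

**Step 3: a coupling of negative cost.** Consider the following $mN+1$ tuples. The first is $(v_1,\dots,v_m)$. For each $j\le m$ and $1\le r\le N$, take also the tuple with $z_j=\frac{r-1}Nv_j$ and $z_i=\frac rNv_j$ for $i\ne j$.

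Every coordinate runs through $\Omega$ exactly once. So the uniform law on these tuples is a coupling of $m$ copies of $\mu$. By translation invariance, the sum of $\Theta_1$ over the tuples is $\Theta_1(e_1,\dots,e_m)+O(1/N)$. Fix $N$ so that this is negative.

**Step 4: two Fréchet means.** Let $F_s(b)=\int W_2^2(b,x)\,P_s(dx)$. For a coupling $\pi$ of $Z_1,\dots,Z_m\sim\mu$, put $Y=\operatorname{avg}_iT_i^sZ_i$. Since $\operatorname{avg}_iT_i^s=I$,
$$\operatorname{avg}_i\mathbb E|Y-T_i^sZ_i|^2-F_s(\mu)=\mathbb E_\pi\Theta_s .$$
By gluing optimal plans (the multi-marginal formula of [16]), it follows that $\min F_s-F_s(\mu)=\min_\pi\mathbb E_\pi\Theta_s$.

The couplings form a polytope, and the diagonal coupling has value $0$. Let $G(s)$ be the minimum of $\mathbb E_\pi\Theta_s$ over the non-diagonal vertices. Then $G$ is continuous. We have $G(0)>0$ because $\Theta_0$ is the variance of the tuple, and $G(1)<0$ by Step 3. Choose $s$ with $G(s)=0$, attained at a non-diagonal $\pi$.

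Then both $\mu$ and the law $b$ of $Y$ minimize $F_s$. If $b=\mu$, each pair $(Y,T_i^sZ_i)$ would be the unique optimal plan, so $T_i^sZ_i=T_i^sY$. Since $T_i^s$ is injective on $\Omega$, the coupling $\pi$ would be diagonal. Hence $b\ne\mu$.

**Step 5: no uniform rate.** Under $P=P_s$, the variable $\ell_b(X)$ has mean zero. It is not constant, because $A_m=0$ makes $\mu$ an atom of $P$, and $\ell_b(\mu)>0$. By the central limit theorem, there are $c_1,c_2>0$ such that for large $n$, with probability at least $1/3$,
$$P_n\ell_b\le-c_1/\sqrt n\qquad\text{and}\qquad\|P_n-P\|_1\le c_2/\sqrt n .$$
On this event, since $P\ell_{\bar\mu_n}\ge0$,
$$-\frac{c_1}{\sqrt n}\ge P_n\ell_{\bar\mu_n}\ge(P_n-P)\ell_{\bar\mu_n}\ge-\frac{c_2}{\sqrt n}\max_{x\in\operatorname{supp}P}|\ell_{\bar\mu_n}(x)| .$$
By the triangle inequality, this forces $W_2(\bar\mu_n,\mu)\ge r_0$ for some $r_0>0$ independent of $n$. Replacing $P$ by $(1-n^{-2})P+n^{-2}\delta_\mu$ makes $\mu$ the unique Fréchet mean and changes the probability by at most $1/n$. ∎

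## 7. Proof of Theorem 4

It suffices to treat each of the three terms separately. The term $\sigma\sqrt{\lambda/n}$ is the classical lower bound for one-dimensional Gaussian shifts; see [10].

Put $m=n-2\lfloor\varepsilon n\rfloor$ and $q=m/n$. Since $t<n/2$, we have $m\ge3$. Also $m<\gamma n+2$, so $q\le3\gamma$.

We draw a random center $z$. Each observation is "special" with probability $q$, and otherwise equals $z$. The number of special observations has mean and median $m$. So it lies in $[m,4m]$ with probability at least $1/4$.

On that event, the adversary splits the other indices into two sets of size at most $\lfloor\varepsilon n\rfloor$. It picks one set by a fair coin and overwrites it with a point $z'$. We choose $z'$ so that $(z,z')$ is exchangeable given the special observations. Exchanging $z$ with $z'$ and flipping the coin then preserves both the joint law and the observed data. So with conditional probability at least $1/2$, any estimator errs by at least half the distance between the two corresponding means.

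*The term $\sigma\sqrt{\varepsilon/\gamma}$.* If $\varepsilon n<1$, it is dominated by the first term of (3). Otherwise $1-q\ge\varepsilon$. Let the special observations equal $0$, let $z=\pm\sigma/\sqrt{q(1-q)}$ with a uniform sign, and let $z'=-z$. The variance is $\sigma^2$. The two means are $\pm\sigma\sqrt{(1-q)/q}$, of absolute value at least $\sigma\sqrt{\varepsilon/(3\gamma)}$.

*The term $\gamma^{-1}\sqrt{V/n}$.* Work in $\mathbb R^N$ with $N\ge V/\sigma^2$, and put $s^2=V/(qN)$. Let $z\sim\mathcal N(0,s^2I)$, and let special observations have law $\mathcal N(z,s^2I)$. Given $z$, the mean is $z$ and the covariance is $(V/N)I$.

Let $z'$ be an independent draw from the posterior of $z$ given the special observations. The posterior covariance is at least $s^2I/(5m)$. So with probability at least $1/2$,
$$|z-z'|^2\ge\frac{cV}{qm}\ge\frac{cV}{9\gamma^2n}.$$

In both constructions the stated error occurs with probability at least $1/16$ on average over $z$, and hence for some fixed $z$. ∎

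## References

1. D. Bartl, G. Lugosi, R. I. Oliveira, Z. F. Rico. Robust, sub-Gaussian mean estimators in metric spaces. arXiv:2509.13606.
2. T. Le Gouic, Q. Paris, P. Rigollet, A. J. Stromme. Fast convergence of empirical barycenters in Alexandrov spaces and the Wasserstein space. *J. Eur. Math. Soc.*, 2023.
3. S. Hundrieser, B. Eltzner, S. F. Huckemann. A lower bound for estimating Fréchet means. arXiv:2402.12290.
4. V.-E. Brunel, J. Serres. Finite sample bounds for barycenter estimation in geodesic spaces. arXiv:2502.14069.
5. C. Schötz. Weighted power Fréchet means in metric spaces with curvature bounded above. arXiv:2610.00501.
6. Y. Boukhateb, V.-E. Brunel, A. J. Stromme. Geometry and barycenters in large CAT(κ) spaces. arXiv:2610.17909.
7. D. Hsu, S. Sabato. Loss minimization and parameter estimation with heavy tails. *J. Mach. Learn. Res.*, 2016.
8. H. Yun, B. U. Park. Exponential concentration for geometric-median-of-means in non-positive curvature spaces. *Bernoulli*, 2023.
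9. A. Rakhlin, K. Sridharan. On equivalence of martingale tail bounds and deterministic regret inequalities. *COLT*, 2017.
10. O. Catoni. Challenging the empirical mean and empirical variance: a deviation study. *Ann. Inst. H. Poincaré Probab. Statist.*, 2012.
11. G. Lugosi, S. Mendelson. Robust multivariate mean estimation: the optimality of trimmed mean. *Ann. Statist.*, 2021.
12. R. I. Oliveira, L. Resende. Trimmed sample means for robust uniform mean estimation and regression. Preprint, 2023.
13. S. Boucheron, G. Lugosi, P. Massart. *Concentration Inequalities*. Oxford, 2013.
14. M. Bridson, A. Haefliger. *Metric Spaces of Non-Positive Curvature*. Springer, 1999.
15. A. Taylor, J. Hendrickx, F. Glineur. Smooth strongly convex interpolation and exact worst-case performance of first-order methods. *Math. Program.*, 2017.
16. M. Agueh, G. Carlier. Barycenters in the Wasserstein space. *SIAM J. Math. Anal.*, 2011.
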